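\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\BLP{\mathbb{LP}}
\newcommand\BP{{\mathbb P}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\Bn{{\mathbf n}}
\newcommand\bk{{\mathbf k}}
\newcommand\one{{\mathbf 1}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\fL{{\mathfrak L}}
\newcommand\fV{{\mathfrak V}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title[Hyperplane sections of linked projective spaces]{On hyperplane sections
and the Hilbert polynomial of linked projective spaces}
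\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact finitely generated linked net of vector spaces determines a subscheme
of a product of projective spaces, its linked projective space. De Le\'on,
Esteves and Vital showed that this subscheme and the small diagonal have the
same multivariate Hilbert polynomial, by means of Mustafin varieties,
multiplicity-free varieties and a polymatroidal tiling. We give an elementary
proof that starts from the definitions. We show that a general hyperplane in
any one factor cuts out the linked projective space of an exact net of
dimension one less. As linked projective spaces are reduced and connected, the
formula then follows from Pascal's rule. The argument yields the whole
multigraded Hilbert function.
\end{abstract}

\maketitle

\section{Introduction}

When a variety degenerates to a reducible one, a linear series on it has many
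limits. For curves, these limits are the subject of the theories of Eisenbud
and Harris \cite{EH} and of Osserman \cite{Oss}. Esteves, Santos and Vital
\cite{ESV1,ESV2} assemble them, in any dimension, into a quiver representation
$\fV$ called a linked net. They recover the limits of divisors from the scheme
$\BLP(\fV)$ of one-dimensional subrepresentations of $\fV$, the \emph{linked
projective space}. If $\fV$ comes from a degeneration, then $\BLP(\fV)$ is a
flat limit of the small diagonal in a product of projective spaces. For an
abstract net, one may ask which invariants of the diagonal persist.

An early result of this kind is due to Esteves and Osserman
\cite[Thm.~4.3]{EO}, who computed the Hilbert polynomial of a related scheme
attached to an exact limit linear series on a curve with two components.
Esteves and de Le\'on \cite{EdL} determined the Chow class of every linked
projective space, by tiling a simplex with base polytopes of polymatroids. De
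Le\'on, Esteves and Vital \cite{dLEV} then determined the Hilbert polynomial.
They prove that $\BLP(\fV)$ has simple normal crossings by comparing it with
Mustafin varieties, compute the Hilbert polynomials of its strata from results
on multiplicity-free varieties \cite{Li,CCMM}, and evaluate the resulting
alternating sum with the tiling and the Nerve Theorem.

Here we give a short proof of their theorem. Let $\fV$ be an exact finitely
generated linked net of vector spaces of dimension $r+1\geq1$, with minimum set
of generators $H$, and put
$X\coloneqq\BLP(\fV)\subseteq\prod_{u\in H}\BP(V_u)$. We show in
Theorem~\ref{thm:main} that
\begin{equation}\label{eq:intro}
   \dim H^0\bigl(X,\cO_X(\Bn)\bigr)=\binom{r+\sum_{u\in H}n_u}{r}
   \quad\text{for every }\Bn\in\BZ_{\geq0}^H,
\end{equation}
and that all these sections are restrictions of polynomials. The theorem of
\cite{dLEV} is Formula~\eqref{eq:intro} for $\Bn\gg0$.

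The mechanism is the following. A general linear form $\lambda$ on one space
$V_u$ induces a nonzero linear form on every space of the net. The kernels of
these forms make up an exact linked net $\fV'$ of dimension $r$, and the
divisor $\lambda=0$ on $X$ is $X'\coloneqq\BLP(\fV')$. This is
Proposition~\ref{prop:hyperplane}. By induction, sections on $X'$ come from
polynomials, so they lift to $X$. Hence the left-hand side of \eqref{eq:intro}
obeys Pascal's rule. Its initial values are right because $X$ is a point for
$r=0$, and is always reduced and connected. None of the tools listed above is
needed, nor is higher cohomology, and we assume no result about linked nets.

Lifting sections from a hyperplane section is a classical method, going back to
Castelnuovo; see \cite[Lecture~14]{Mum}. Our contribution is
Proposition~\ref{prop:hyperplane}, which makes the method available here. The
preliminary facts are in substance due to the authors of \cite{ESV1,ESV2,EdL},
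as we indicate along the way. We prove them anew so that the whole argument can
be read in one place.

Since it holds in all degrees, our statement also determines the multigraded
Hilbert series and the $K$-polynomial of $X$, which are asked for in the
introduction of \cite{dLEV}; see Remark~\ref{rem:series}. It does not decide
whether $X$ is always a flat limit of the diagonal.

Section~\ref{sec:nets} contains the linear algebra of linked nets.
Section~\ref{sec:LP} shows that linked projective spaces are reduced and
connected. Section~\ref{sec:hilbert} constructs the hyperplane sections and
proves the theorem.

\section{Linked nets and their sources}\label{sec:nets}

As in the main theorem of \cite{dLEV}, the ground field $\bk$ is algebraically
closed, of any characteristic. For other fields, see Remark~\ref{rem:field}.

\subsection{Linked nets}
Let $Q$ be a quiver whose arrows are sorted into $n+1$ types, and let $T$ be
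the set of types. We order $\BZ^T$ coordinatewise, and write $a<b$ if $a\leq b$
and $a\neq b$. Let $e_t$, for $t\in T$, be the standard basis, and put
$\one\coloneqq\sum e_t$. The \emph{type} of a path is the vector in $\BZ^T$
that counts its arrows of each type. The path is \emph{admissible} if this
vector has a zero coordinate. One calls $Q$ a \emph{$\BZ^n$-quiver} if:
\begin{enumerate}[label=(Q\arabic*)]
\item every vertex is the tail of just one arrow of each type;
\item any vertex can be reached from any other along an admissible path;
\item paths of type $\one$ are closed;
\item admissible paths with a common start have a common end precisely when
their types agree.
\end{enumerate}
A representation $\fV$ of $Q$ assigns a vector space $V_v$ to each vertex $v$
and a linear map to each arrow, hence a map $\varphi_\gamma$ to each path
$\gamma$. It is a \emph{linked net} if:
\begin{enumerate}[label=(N\arabic*)]
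\item $\varphi_\gamma\in\bk\varphi_\delta$ whenever $\delta$ is admissible and
$\gamma$ has the same start and end as $\delta$;
\item $\varphi_\gamma=0$ whenever $\gamma$ has type $\one$;
\item $\ker\varphi_\gamma\cap\ker\varphi_\delta=0$ whenever $\gamma$ and
$\delta$ are admissible, have a common start, and have types with disjoint
supports.
\end{enumerate}
These conditions pass to subrepresentations. A linked net is \emph{exact} if
$\im\varphi_\gamma=\ker\varphi_\delta$ whenever $\gamma$ and $\delta$ are
admissible and $\gamma$ followed by $\delta$ is a path of type $\one$. It is
\emph{generated} by a set $G$ of vertices if every vertex is the end of a path
$\gamma$ that starts in $G$ and has $\varphi_\gamma$ surjective.

It is convenient to express all this in terms of the ordered set $\BZ^T$. By
(Q1), each arrow type defines a self-map of the set of vertices. These maps
commute, by (Q4) if $n\geq2$ and by (Q3) if $n=1$, and their product is the
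identity. So $\BZ^T/\BZ\one$ acts on the vertices, transitively by (Q2) and
freely by (Q4). We thus identify the vertices with the classes
$[a]\in\BZ^T/\BZ\one$, the arrows going from $[a]$ to $[a+e_t]$.

Given a linked net, put $V_a\coloneqq V_{[a]}$. For $a\leq b$, let
$\varphi^a_b\colon V_a\to V_b$ be the map of the path of type $b-a$ that starts
at $[a]$ and runs through the arrow types in a fixed order. Thus
$\varphi^a_a$ is the identity and $\varphi^{a+\one}_{b+\one}=\varphi^a_b$.
Write $\doteq$ for equality up to a nonzero scalar. Exchanging the types of two
consecutive arrows in a path preserves its map up to $\doteq$, by (N1) if
$n\geq2$ and by (N2) if $n=1$. Therefore:
\begin{enumerate}[label=(L\arabic*)]
\item $\varphi^b_c\varphi^a_b\doteq\varphi^a_c$ if $a\leq b\leq c$, and
$\varphi^a_b=0$ if $b\geq a+\one$;
\item $\ker\varphi^a_b\cap\ker\varphi^a_c=0$ if $a=\min(b,c)$.
\end{enumerate}
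Exactness becomes the condition:
\begin{enumerate}[label=(L\arabic*),start=3]
\item $\im\varphi^a_b=\ker\varphi^b_{a+\one}$ if $a\leq b\leq a+\one$.
\end{enumerate}

From now on, a \emph{net} is a linked net that is generated by a finite set and
whose spaces all have the same finite positive dimension. In a net, surjective
maps are bijective, and so are the factors of a bijective composition.

\subsection{Sources}
Call $a\in\BZ^T$ a \emph{source} of a net if no map $\varphi^b_a$ with $b<a$ is
bijective. This depends only on $[a]$.

\begin{lemma}\label{lem:sources}
Let $\fV$ be a net. For each $b\in\BZ^T$ there is a source $a\leq b$ with
$\varphi^a_b$ bijective. The classes of the sources form the minimum set of
generators of $\fV$.
\end{lemma}

\begin{proof}
Let $G$ be a finite generating set, and let $A_b$ be the set of $a\leq b$ with
$[a]\in G$ and $\varphi^a_b$ bijective. It is nonempty. It is finite, since by
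(L1) it has at most one element in each class. Let $a\in A_b$ be minimal. If
$\varphi^c_a$ were bijective for some $c<a$, any element of $A_c$ would be a
smaller element of $A_b$. So $a$ is a source. Thus the classes of the sources
generate $\fV$, and by definition they belong to every generating set.
\end{proof}

The next lemma is a form of two facts from \cite{EdL}: the maps along
admissible paths leaving a minimal generator are nonzero, and the minimum set
of generators is convex. The class of $\bar b$ below is the \emph{shadow} of
$[b]$ in the sense of \cite[Prop.~5.7]{ESV1}.

\begin{lemma}\label{lem:shadow}
Let $\fV$ be an exact net.
\begin{enumerate}
\item If $a$ is a source, $a\leq c$ and $a(t)=c(t)$ for some $t\in T$, then
$\im\varphi^a_c\not\subseteq\im\varphi^{c-e_t}_c$. In particular,
$\varphi^a_c\neq0$.
\item For each $b\in\BZ^T$ there is a greatest source $\bar b\leq b$, and
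$\varphi^{\bar b}_b$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $a'\coloneqq a+\one-e_t$ and $c'\coloneqq c+\one-e_t$. By (L3),
$\ker\varphi^a_{a'}=\im\varphi^{a-e_t}_a\neq V_a$. So there is $s\in V_a$ with
$s'\coloneqq\varphi^a_{a'}(s)\neq0$. Now $\varphi^{a'}_{a+\one}(s')=0$ and
$a'=\min(a+\one,c')$, whence $\varphi^{a'}_{c'}(s')\neq0$ by (L2). Thus
$\varphi^c_{c'}$ does not kill $\varphi^a_c(s)$, whereas it kills
$\im\varphi^{c-e_t}_c$ by (L1).

(2) By Lemma~\ref{lem:sources} there is a source $h\leq b$ with $\varphi^h_b$
bijective. Let $a\leq b$ be any source, and put $c\coloneqq\max(a,h)$. If
$a(t)>h(t)$ for some $t$, then $a(t)=c(t)$ and $h\leq c-e_t<c\leq b$. So
$\varphi^{c-e_t}_c$ is bijective, contradicting (1). Hence $a\leq h$.
\end{proof}

The map $b\mapsto\bar b$ clearly preserves the order and commutes with adding
$\one$.

\section{Linked projective spaces}\label{sec:LP}

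For the rest of the paper, $\fV$ is an exact net of dimension $r+1$, and $H$ is
its minimum set of generators.

\subsection{The quiver Grassmannian}\label{subsec:functor}
The \emph{linked projective space} $X\coloneqq\BLP(\fV)$ is the closed
subscheme of $\BP_H\coloneqq\prod_{u\in H}\BP(V_u)$ defined by the equations
$\varphi^a_b(s_a)\wedge s_b=0$ for all sources $a\leq b$. A morphism from a
$\bk$-scheme $B$ to $X$ is thus a collection of line subbundles
$L_u\subseteq V_u\otimes\cO_B$, for $u\in H$, preserved by these $\varphi^a_b$.
Such a collection extends uniquely to a subrepresentation of $\fV\otimes\cO_B$
by line subbundles. Indeed, Lemma~\ref{lem:shadow}(2) forces
$L_b=\varphi^{\bar b}_b(L_{\bar b})$, and with this definition
\begin{equation}\label{eq:extend}
   \varphi^b_c(L_b)=\varphi^{\bar c}_c\varphi^{\bar b}_{\bar c}(L_{\bar b})
   \subseteq\varphi^{\bar c}_c(L_{\bar c})=L_c\quad\text{for } b\leq c.
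\end{equation}
So $X$ represents the functor of all such subrepresentations, and carries a
tautological line bundle $\cL_v\subseteq V_v\otimes\cO_X$ for every vertex $v$
of $Q$.

By a point we mean a closed point. A point $\fL=(L_v)$ of $X$ is itself a net,
not necessarily exact. It is generated by $H$, so its sources are sources of
$\fV$.

Call a \emph{chain} any nonempty totally ordered set $\Delta$ of sources of
$\fV$ with $\Delta+\one=\Delta$. Chains correspond to the polygons in $H$ of
\cite{ESV1,ESV2}, and the next lemma to \cite[Thm.~3.6]{ESV2}.

\begin{lemma}\label{lem:chain}
The sources of a point $\fL\in X$ form a chain.
\end{lemma}

\begin{proof}
Sources exist by Lemma~\ref{lem:sources}. Let $b$ and $c$ be two of them, and
put $a\coloneqq\min(b,c)$. By (L2), the line $L_a$ maps bijectively to $L_b$ or
to $L_c$. So $a=b$ or $a=c$.
\end{proof}

\subsection{Linked projective spaces are reduced and connected}
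For each source $a$ of $\fV$, let $X_a$ be the set of points of $X$ that have
$a$ as a source. It is closed, being given by $\varphi^b_a(L_b)=0$ for all
$b<a$. The sets $X_a$ cover $X$, and $X_{a+\one}=X_a$.

For the following lemma, compare \cite[Thms.~6.4 and~8.2]{ESV2}. We follow the
idea used there, which is to restrict to a polygon and split the net over it as
in \cite[Prop.~10.1]{ESV1}.

\begin{lemma}\label{lem:local}
The scheme $X$ is reduced. Each $X_a$ is irreducible and maps onto $\BP(V_a)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a chain. List it in increasing order as $(a_i)_{i\in\BZ}$, so
that $a_{i+m}=a_i+\one$ for some $m\geq1$, and put
$f_i\coloneqq\varphi^{a_i}_{a_{i+1}}$. The $V_{a_i}$ and the $f_i$ depend only
on $i$ modulo $m$, and a composition of $m$ consecutive $f_i$ is zero. Let
$Y\subseteq\prod_{i\in\BZ/m}\BP(V_{a_i})$ be the scheme of tuples of lines with
$f_i(L_{a_i})\subseteq L_{a_{i+1}}$ for all $i$. Let $U_\Delta$ be the set of
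points of $X$ whose sources all lie in $\Delta$. By Lemma~\ref{lem:chain},
these sets cover $X$ as $\Delta$ varies.

\emph{Step 1: $U_\Delta$ is open in $X$ and isomorphic to an open subscheme of
$Y$.} For $b\in\BZ^T$, let $b_\Delta$ be the greatest element of $\Delta$ with
$b_\Delta\leq b$. By Lemma~\ref{lem:sources}, a point $\fL$ lies in $U_\Delta$
if and only if
\begin{equation}\label{eq:open}
   \varphi^{b_\Delta}_b(L_{b_\Delta})\neq0\quad\text{for all } b\in\BZ^T.
\end{equation}
As $b_\Delta\leq\bar b$, the conditions for $b$ and for $\bar b$ are
equivalent. So \eqref{eq:open} amounts to finitely many open conditions, one
for each element of $H$. They make sense on both $X$ and $Y$. The forgetful
morphism $X\to Y$ identifies the two open subschemes they define: its inverse
is given by $L_b\coloneqq\varphi^{b_\Delta}_b(L_{b_\Delta})$, which is a
subrepresentation by the computation in \eqref{eq:extend}.

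\emph{Step 2: splitting the $f_i$.} For $j\in\BZ/m$, choose a complement $C_j$
of $\im f_j$ in $V_{a_{j+1}}$, and put $C\coloneqq\bigoplus_{j\in\BZ/m}C_j$.
For each $i$, consider the map
\[
   C\longrightarrow V_{a_i},\qquad
   (c_j)\longmapsto\sum_{j=i-m}^{i-1}f_{i-1}\cdots f_{j+1}(c_j).
\]
It is surjective, by $m$ applications of $V_{a_{j+1}}=C_j+f_j(V_{a_j})$. It is
also injective. Otherwise, take a nonzero element of the kernel, let $j$ be the
greatest index in the sum with $c_j\neq0$, and map the sum on to $V_{a_{j+m}}$.
The earlier terms die, so $c_j$ lies in $\ker\varphi^{a_{j+1}}_{a_j+\one}$.
This kernel is $\im f_j$ by (L3), a contradiction. We may thus identify every
$V_{a_i}$ with $C$. Then $f_i$ is zero on $C_i$ and the identity on the other
summands.

\emph{Step 3: equations.} Let $\widehat Y\to Y$ be the Zariski locally trivial
$\mathbb G_{\mathrm m}^m$-bundle of generators $s_i$ of the lines $L_{a_i}$. It
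is the scheme of nonzero vectors $s_i\in C$ and scalars $z_i$, for
$i\in\BZ/m$, such that $f_i(s_i)=z_is_{i+1}$. In terms of the components
$s_{i,j}\in C_j$ of $s_i$, these equations read
\[
   s_{i,j}=z_is_{i+1,j}\quad(i\neq j\text{ in }\BZ/m),
   \qquad\qquad 0=z_js_{j+1,j}.
\]
Put $y_j\coloneqq s_{j,j}$ and $y\coloneqq(y_j)\in C$. The first group of
equations says that $s_{i,j}=z_i\cdots z_{j-1}y_j$ for $j-m<i<j$. The second
then says that $z_0\cdots z_{m-1}\,y=0$. Since the $s_i$ vanish nowhere,
neither does $y$. Hence $(z,y)$ identifies $\widehat Y$ with an open subscheme
of the hypersurface
\[
   \{z_0\cdots z_{m-1}=0\}\subseteq\mathbb A^m\times C.
\]
So $\widehat Y$ is reduced, and therefore so are $Y$, $U_\Delta$ and $X$.

\emph{Step 4: the sets $X_a$.} Put $U_a\coloneqq U_{a+\BZ\one}\subseteq X_a$.
For the chain $a+\BZ\one$ we have $Y=\BP(V_a)$, and the linear maps in
\eqref{eq:open} are nonzero by Lemma~\ref{lem:shadow}(1). So $U_a$ maps
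isomorphically onto a dense open subset of $\BP(V_a)$. As $X_a$ is projective,
it maps onto $\BP(V_a)$.

It remains to see that $U_a$ is dense in $X_a$. Given $\fL\in X_a$, let
$\Delta$ be its chain of sources, numbered so that $a_1=a$. The points of
$\widehat Y$ over $U_\Delta$ with $z_0=0$ form an open subset of an affine
space, and include the lifts of $\fL$. Those with $z_1\cdots z_{m-1}\neq0$ are
dense in this subset. They lie over $U_a$, because $a_{i+1}$ is not a source
where $z_i\neq0$. So $\fL$ is in the closure of $U_a$.
\end{proof}

\begin{prop}\label{prop:connected}
The scheme $X$ is nonempty, reduced and connected. Hence $H^0(X,\cO_X)=\bk$.
\end{prop}

\begin{proof}
Fix a source $c$ of $\fV$, and let $a<c$ be another source. Then $\varphi^a_c$
is not injective, so Lemma~\ref{lem:local} provides $\fL\in X_a$ with
$\varphi^a_c(L_a)=0$. By Lemma~\ref{lem:sources}, $\fL$ has a source $b\leq c$
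with $\varphi^b_c(L_b)\neq0$. This rules out $b\leq a$, so $a<b\leq c$ by
Lemma~\ref{lem:chain}. Moreover $X_a$ meets $X_b$, at $\fL$.

Repeating the argument, we reach $c$ in finitely many steps. Each of the sets
$X_a,X_b,\dots,X_c$ is irreducible and meets the next, so all lie in one
connected component. Since every element of $H$ has a representative $a<c$, the
scheme $X$ is connected. It is nonempty and reduced by Lemma~\ref{lem:local},
and it is projective, so its global functions are the constants.
\end{proof}

\section{Hyperplane sections and the Hilbert polynomial}\label{sec:hilbert}

\subsection{Hyperplane sections are linked projective spaces}
A linear form $\lambda\in V_u^*$ restricts to a section of $\cL_u^*$ on $X$,
which we also denote by $\lambda$. For a net that is the reduction of a family
of lattices, one can intersect all the lattices with a hyperplane. The
following construction imitates this without the lattices.

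\begin{prop}\label{prop:hyperplane}
Assume $r\geq1$. Let $u$ be a vertex of $Q$, and let $\lambda\in V_u^*$ be
general. Then there is an exact net $\fV'\subseteq\fV$ of dimension $r$ such
that $\BLP(\fV')$ is the zero scheme of $\lambda$ in $X$.
\end{prop}

\begin{proof}
Choose a representative of $u$ in $\BZ^T$, still denoted by $u$. For
$b\in\BZ^T$, let $\mu(b)$ be the least integer such that
$\bar b\leq u+\mu(b)\one$. Then $\mu$ preserves the order and
$\mu(b+\one)=\mu(b)+1$. As $\varphi^{\bar b}_b$ is bijective, we may define
$\lambda_b\in V_b^*$ by
\begin{equation}\label{eq:lambda}
   \lambda_b\,\varphi^{\bar b}_b=\lambda\,\varphi^{\bar b}_{u+\mu(b)\one}.
\end{equation}
Then $\lambda_{b+\one}=\lambda_b$. Also $\mu(u)=0$, because
$\varphi^{\bar u}_u\neq0$, and thus $\lambda_u=\lambda$.

By the minimality of $\mu(b)$, the vectors $\bar b$ and $u+\mu(b)\one$ agree in
some coordinate. So $\varphi^{\bar b}_{u+\mu(b)\one}\neq0$ by
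Lemma~\ref{lem:shadow}(1). There are only finitely many of these maps, one for
each $[\bar b]\in H$. Since $\lambda$ is general, every $\lambda_b$ is nonzero.

For $b\leq c$ we have
$\lambda_c\varphi^b_c\varphi^{\bar b}_b
 \doteq\lambda_c\varphi^{\bar c}_c\varphi^{\bar b}_{\bar c}
 \doteq\lambda\varphi^{\bar b}_{u+\mu(c)\one}$.
By \eqref{eq:lambda} and (L1), it follows that
\begin{equation}\label{eq:compatible}
   \lambda_c\varphi^b_c\doteq
   \begin{cases}
      \lambda_b&\text{if }\mu(b)=\mu(c),\\
      0&\text{if }\mu(b)<\mu(c).
   \end{cases}
\end{equation}
Hence the hyperplanes $V'_b\coloneqq\ker\lambda_b$ form a subrepresentation
$\fV'$ of dimension $r$. It is generated by $H$, since $\varphi^{\bar b}_b$
maps $V'_{\bar b}$ injectively, hence bijectively, to $V'_b$. So $\fV'$ is a
net.

To prove that it is exact, let $a\leq b\leq a+\one$, and let $s\in V'_b$ be
killed by $\varphi^b_{a+\one}$. By (L3) for $\fV$, we have $s=\varphi^a_b(x)$
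for some $x\in V_a$. If $\mu(a)=\mu(b)$, then $x\in V'_a$ by
\eqref{eq:compatible}. Otherwise $\mu(b-\one)=\mu(a)$, and
\eqref{eq:compatible} shows that $\lambda_a$ is nonzero on
$\im\varphi^{b-\one}_a=\ker\varphi^a_b$. Adding to $x$ a suitable element of
this kernel, we again get $x\in V'_a$. Thus $\fV'$ satisfies (L3).

By Subsection~\ref{subsec:functor}, applied to both nets, $\BLP(\fV')$ is the
closed subscheme of $X$ where $\lambda_b(L_b)=0$ for all $b$. The condition for
$b=u$ implies all the others, over any base scheme, because
\[
   \lambda_b(L_b)=\lambda\varphi^{\bar b}_{u+\mu(b)\one}(L_{\bar b})
   \subseteq\lambda(L_u).\qedhere
\]
\end{proof}

\subsection{The Hilbert function}
Let $\Bn=(n_v)$ be a family of nonnegative integers indexed by the vertices of
$Q$, almost all zero. Put
\[
   |\Bn|\coloneqq\sum_vn_v,\qquad
   S_\Bn\coloneqq\bigotimes_v\Sym^{n_v}(V_v^*),\qquad
   \cO_X(\Bn)\coloneqq\bigotimes_v(\cL_v^*)^{\otimes n_v}.
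\]
If $\Bn$ is supported on $H$, then $\cO_X(\Bn)$ is the restriction of
$\cO_{\BP_H}(\Bn)$. The \emph{multivariate Hilbert polynomial} $P_X$ is the
polynomial that agrees with $\dim H^0(X,\cO_X(\Bn))$ for those $\Bn\in\BZ^H$
whose entries are all large.

\begin{thm}\label{thm:main}
Let $\fV$ be an exact finitely generated linked net of $\bk$-vector spaces of
dimension $r+1\geq1$ over a $\BZ^n$-quiver, and put $X\coloneqq\BLP(\fV)$. For
every $\Bn$ as above, the natural map $S_\Bn\to H^0(X,\cO_X(\Bn))$ is
surjective, and
\[
   \dim H^0\bigl(X,\cO_X(\Bn)\bigr)=\binom{r+|\Bn|}{r}.
\]
In particular, if $H$ is the minimum set of generators of $\fV$, then
\[
   P_X(\Bn)=\binom{r+\sum_{u\in H}n_u}{r},
\]
which is also the Hilbert polynomial of the small diagonal in $(\BP^r)^H$.
\end{thm}

\begin{proof}
We argue by induction on $r+|\Bn|$, for all exact nets at once. If $r=0$, then
$X=\operatorname{Spec}\bk$ and the claims are clear. If $|\Bn|=0$, they follow
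from Proposition~\ref{prop:connected}.

Otherwise, choose a vertex $u$ with $n_u>0$, and let $\Bn^-$ be obtained from
$\Bn$ by lowering $n_u$ by one. Let $\lambda\in V_u^*$ be general, and let
$X'=\BLP(\fV')$ be its zero scheme, as in Proposition~\ref{prop:hyperplane}.
The tautological bundles of $X$ restrict to those of $X'$. Since $V_u^*$
generates $\cL_u^*$, the general section $\lambda$ vanishes on no irreducible
component of $X$. As $X$ is reduced, $\lambda$ is a nonzerodivisor. So we have
an exact sequence
\[
   0\longrightarrow H^0\bigl(X,\cO_X(\Bn^-)\bigr)
   \xrightarrow{\ \lambda\ }H^0\bigl(X,\cO_X(\Bn)\bigr)
   \xrightarrow{\ \rho\ }H^0\bigl(X',\cO_{X'}(\Bn)\bigr).
\]

Let $A$ be the image of $S_\Bn$ in the middle term. Every linear form on $V'_v$
extends to $V_v$, so the induction hypothesis for $\fV'$ shows that $\rho$ maps
$A$ onto the last term. The induction hypothesis for $\Bn^-$ shows that
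$\ker\rho$ is the image of $\lambda S_{\Bn^-}$, and hence lies in $A$.
Therefore $A$ is the whole middle term and $\rho$ is surjective. Counting
dimensions, we obtain
\[
   \dim H^0\bigl(X,\cO_X(\Bn)\bigr)
   =\binom{r+|\Bn|-1}{r}+\binom{r-1+|\Bn|}{r-1}
   =\binom{r+|\Bn|}{r}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:series}
Let $S\coloneqq\bigoplus_{\Bn\in\BZ_{\geq0}^H}S_\Bn$, and let $I\subseteq S$ be
the ideal generated by all the multihomogeneous forms that vanish on $X$. By
Theorem~\ref{thm:main}, we have $\dim(S/I)_\Bn=\binom{r+|\Bn|}{r}$ for every
$\Bn\in\BZ_{\geq0}^H$. So $I$ has the same multigraded Hilbert series, and thus
the same $K$-polynomial, as the ideal of $2\times2$ minors of a generic
$(r+1)\times|H|$ matrix graded by columns. Cartwright and Sturmfels
\cite[Cor.~2.6]{CS} prove that every multihomogeneous ideal with this Hilbert
series has a Cohen--Macaulay quotient. Hence $S/I$ is Cohen--Macaulay.
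\end{rem}

\begin{rem}\label{rem:field}
Theorem~\ref{thm:main} holds over any field. Indeed, extension of scalars to an
algebraic closure takes exact nets to exact nets with the same sources, and it
commutes with the formation of $X$ and of $H^0$.
\end{rem}

\begin{thebibliography}{CCMM}

\bibitem[CS]{CS}
D.~Cartwright and B.~Sturmfels,
\emph{The Hilbert scheme of the diagonal in a product of projective spaces},
Int. Math. Res. Not. IMRN (2010), 1741--1771; arXiv:0901.0212.

\bibitem[CCMM]{CCMM}
F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi and J.~Monta\~no,
\emph{$K$-polynomials of multiplicity-free varieties}, preprint.

\bibitem[dLEV]{dLEV}
F.~de Le\'on, E.~Esteves and E.~Vital,
\emph{On the Hilbert polynomial of the linked projective space},
arXiv:2609.37634 (2026).

\bibitem[EH]{EH}
D.~Eisenbud and J.~Harris,
\emph{Limit linear series: basic theory},
Invent. Math. \textbf{85} (1986), 337--371.

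\bibitem[EdL]{EdL}
E.~Esteves and F.~de Le\'on,
\emph{Polymatroidal tilings and the Chow class of linked projective spaces},
arXiv:2508.14799 (2025).

\bibitem[EO]{EO}
E.~Esteves and B.~Osserman,
\emph{Abel maps and limit linear series},
Rend. Circ. Mat. Palermo \textbf{62} (2013), 79--95; arXiv:1102.3191.

\bibitem[ESV1]{ESV1}
E.~Esteves, R.~Santos and E.~Vital,
\emph{Quiver representations arising from degenerations of linear series, I}
(2025); preprint version arXiv:2112.00105. Results are numbered as in the
citations in \cite{dLEV}.

\bibitem[ESV2]{ESV2}
E.~Esteves, R.~Santos and E.~Vital,
\emph{Quiver representations arising from degenerations of linear series, II}
(2025). Results are numbered as in the citations in \cite{dLEV}.

\bibitem[Li]{Li}
B.~Li,
\emph{Images of rational maps of projective spaces},
Int. Math. Res. Not. IMRN (2018), 4190--4228.

\bibitem[Mum]{Mum}
D.~Mumford,
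\emph{Lectures on curves on an algebraic surface},
Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem[Oss]{Oss}
B.~Osserman,
\emph{A limit linear series moduli scheme},
Ann. Inst. Fourier \textbf{56} (2006), 1165--1205.

\end{thebibliography}

\end{document}
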